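\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
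\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bv}{\mathbf{v}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Vanishing for Singular Subschemes]{A Sharp Vanishing Theorem and the
  Multigraded Regularity of Singular Subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Lozovanu and Smith proved a multigraded vanishing theorem for the ideal sheaf
  of a nonsingular subvariety $Y \subseteq X$ of codimension $e$, and for its
  powers.  We extend it to singular subschemes for which the pair $(X;(e-1)Y)$
  is Kawamata log terminal away from a curve.  For reduced subschemes and ample
  twists, log canonical is enough.  Neither the coefficient $e-1$ nor the
  dimension of the exceptional set can be improved.  In particular, we show that
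  the vanishing theorem of Bertram, Ein, and Lazarsfeld fails for some
  subvarieties with rational singularities in nonsingular toric varieties.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A nonsingular subvariety obeys the same vanishing theorem as a complete
intersection formed from its most positive equations.  This principle is due to
Bertram, Ein, and Lazarsfeld \cite{BEL} when the equations are sections of powers
of one line bundle, and to Lozovanu and Smith \cite{LS} when they are sections
of arbitrary nef line bundles.  This paper determines, in terms of the log
canonical threshold, exactly how singular the subvariety may become before the
principle can fail.  As a consequence, we obtain linear bounds on the multigraded
Castelnuovo-Mumford regularity of singular subschemes.

Let $(X,\Delta)$ be a complex projective Kawamata log terminal (klt) pair, for
instance a nonsingular variety with $\Delta = 0$.  Fix a Cartier divisor $M$ on
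$X$ and set $L := M - K_X - \Delta$.  Our main theorem concerns a closed
subscheme $Y \subset X$ of pure codimension $e \geq 1$ with ideal sheaf $\sI_Y$.

\begin{theorem}
  \label{thm:main}
  Let $Y$ be defined scheme-theoretically by nef divisors $D_1, \dotsc, D_r$,
  and let $m$ be a nonnegative integer such that $\sO_X/\sI_Y^{m+1}$ has no
  embedded points.  Consider the $\QQ$-divisors
  \begin{equation}
    \label{eq:divisors}
    L - (m+1)D_{s_1} - D_{s_2} - \dotsb - D_{s_e} \, , \quad
    \text{where $s_1, \dotsc, s_e \in \{1, \dotsc, r\}$ are distinct.}
  \end{equation}
  Assume that, for some closed subset $\Sigma \subseteq X$, one of the following
  holds:
  \begin{enumerate}
  \item[\textup{(a)}] the pair $(X,\Delta;(e-1)Y)$ is klt outside $\Sigma$, and
    the divisors \eqref{eq:divisors} are big and nef;
  \item[\textup{(b)}] the pair $(X,\Delta;(e-1)Y)$ is log canonical outside
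    $\Sigma$ and klt at the generic points of $Y$, and the divisors
    \eqref{eq:divisors} are ample.
  \end{enumerate}
  Then we have
  \[
  H^i \bigl( X, \sI_Y^{m+1} \otimes \sO_X(M) \bigr) = 0 \, , \quad
  \text{for all $i \geq \max(1, \dim \Sigma)$.}
  \]
  In particular, all of the higher cohomology vanishes when $\dim \Sigma \leq 1$.
\end{theorem}

The condition on embedded points holds for $m = 0$ when $Y$ is reduced or
Cohen-Macaulay, and for every $m$ when $Y$ is a local complete intersection in
$X$.  The condition on generic points in (b) is automatic when $X$ is
nonsingular, $\Delta = 0$, and $Y$ is reduced.

When $X$ and $Y$ are nonsingular and $\Delta = 0$, part~(a) is Theorem~1.1 in
\cite{LS}.  The earlier vanishing theorems for singular $Y$ work with a single
globally generated line bundle, and with the pair $(X;eY)$ instead of
$(X;(e-1)Y)$.  Theorem~1.1 in \cite{dFE} treats the case in which $m = 0$, the
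variety $X$ is a local complete intersection with rational singularities, the
pair $(X;eY)$ is log canonical, and the twist is ample.  Theorem~3.2 in
\cite{Niu1} treats all $m$ for a log canonical local complete intersection in a
nonsingular variety.  Both follow from part~(a) with $\Sigma = \varnothing$.
Chou \cite{Cho} allows $(X,\Delta)$ to be log canonical, which we do not, but
takes $m = 0$ and replaces the sum of the $e$ largest degrees by $e$ times the
largest one.  The coefficient $e-1$ appears in a lemma of Ein, recorded in
Section~2 of \cite{Niu2}: a reduced subscheme $Y$ of a nonsingular variety
satisfies $\sI_Y = \sJ(\sI_Y^{e})$ if and only if $(X;(e-1)Y)$ is klt.  Together
with Nadel vanishing, this lemma gives part~(a) for such $Y$ when $m = 0$,
$\Sigma = \varnothing$, and the $D_j$ are linearly equivalent to each other.

Lowering the coefficient enlarges the scope considerably.  For example,
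Theorem~\ref{thm:main} applies, for all $m$, to every subscheme of a nonsingular
variety that has hypersurface singularities, however severe they are (see
Example~\ref{exa:hypersurface}).  With $m = 0$, it also applies to every reduced
surface and every normal threefold in a nonsingular variety.

One would like to lower the coefficient further, or to replace the condition on
the pair by the assumption that $Y$ has rational or Du~Bois singularities.  Our
second theorem shows that neither is possible, even for equations of a single
degree.  It also shows that ampleness is needed in part~(b).

\begin{theorem}
  \label{thm:sharp}
  Fix integers $e \geq 2$, $d \geq 4$, and $\delta \in \{0,1\}$.  There exist a
  nonsingular projective toric variety $X$ of Picard rank two, divisors $D$ and
  $A$ on $X$, and a reduced Cohen-Macaulay subscheme $Y \subset X$ of pure
  codimension $e$, defined scheme-theoretically by members of the free linear
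  series $|D|$, such that
  \[
  \lct(X;Y) = e - 1 - \frac{\delta}{d} \qquad \text{and} \qquad
  H^1 \bigl( X, \sI_Y \otimes \sO_X(K_X + eD + A) \bigr) \neq 0 \, .
  \]
  The divisor $A$ is big and nef, and it is ample when $\delta = 1$.  If $e \geq
  4$, then $Y$ is irreducible and has rational singularities.
\end{theorem}

\noindent
In addition, Example~\ref{exa:lci} shows that $H^1$ need not vanish when $\Sigma$
is a surface, and Example~\ref{exa:embedded} shows that the condition on embedded
points cannot be omitted.

Our application is the singular version of Corollary~1.2 in \cite{LS} that is
asked for in the introduction to that paper.  Fix free divisors $P_1, \dotsc,
P_\ell$ on $X$ having a very ample positive linear combination, and write $P_u :=
u_1 P_1 + \dotsb + u_\ell P_\ell$ for $u \in \NN^\ell$.  As in \cite{MS} and
\cite{LS}, a sheaf $\sF$ is \define{$M$-regular} if $H^i \bigl( X, \sF \otimes
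\sO_X(M - P_u) \bigr) = 0$ whenever $i = u_1 + \dotsb + u_\ell > 0$.

\begin{corollary}
  \label{cor:reg}
  Assume that $\sO_X$ is $M$-regular.  Assume also that the hypotheses of
  Theorem~\ref{thm:main} hold with $\dim \Sigma \leq 1$ and with $L - P_u$ in
  place of $L$, for all $u \in \NN^\ell$ satisfying $u_1 + \dotsb + u_\ell =
  \dim(Y) + 1$.  Then the sheaf $\sI_Y^{m+1}$ is $M$-regular.
\end{corollary}

The proofs in \cite{dFE} and \cite{LS} use a single multiplier ideal, built from
products of $e$ equations, and they need these products to be log canonical near
$Y$.  Under our hypotheses, this already fails for complete intersections.  We
use instead all of the multiplier ideals $\sJ(t_1 D_1 + \dotsb + t_r D_r)$ at
once.  The summation formula of Musta\c{t}\u{a} \cite{Mus} and Takagi \cite{Tak}
expresses $\sJ(\sI_Y^{c})$ as the sum of these ideals over a simplex, and Jow and
Miller \cite{JM} upgrade it to a cellular resolution.  The corners of the simplex
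demand more positivity than \eqref{eq:divisors} provides.  Our key observation is
that each corner is an integral translate of a smaller simplex whose complex is
exact wherever $(X,\Delta;(e-1)Y)$ is klt, so the corners can be cut off.  The
log canonical case then follows from a Mayer-Vietoris sequence and the vanishing
theorem of Ambro and Fujino, which is also the main tool in \cite{Cho}.

\section{Notation and conventions}

\begin{itemize}
\item The ground field is $\CC$, the set $\NN$ contains $0$, and $\dim
  \varnothing = -1$.  The boundary $\Delta$ is an effective $\QQ$-divisor.
\item An ideal sheaf $\fa$ is \define{generated} by effective Cartier divisors
  $D_1, \dotsc, D_r$ if $\fa = \sum_j \sO_X(-D_j)$.  When $\fa = \sI_Y$, we say
  that $Y$ is \define{defined scheme-theoretically} by these divisors.
\item The standard basis of $\RR^r$ is $\bv_1, \dotsc, \bv_r$ and $\Omega :=
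  \RR_{>0}^r$ is the open orthant.  For $t \in \RR^r$, we set $|t| := \sum_j t_j$
  and $D_t := \sum_j t_j D_j$.
\item Let $\pi \colon X' \to X$ be a projective log resolution of $\Delta$, the
  divisors $D_j$, and the ideal $\fa$.  Write $K_{X'} + \Delta' = \pi^*(K_X +
  \Delta)$ and $\fa \cdot \sO_{X'} = \sO_{X'}(-F)$.  Multiplier ideals are always
  taken with respect to $(X,\Delta)$.  Thus, for $\lambda \geq 0$ and $t \in
  \RR_{\geq 0}^r$, we have
  \[
  \sJ(\fa^\lambda) := \pi_* \sO_{X'}(- \lfloor \Delta' + \lambda F \rfloor)
  \qquad \text{and} \qquad
  \sJ(t) := \pi_* \sO_{X'}(- \lfloor \Delta' + \pi^* D_t \rfloor) \, .
  \]
  Since $(X,\Delta)$ is klt, we have $\sJ(\fa^0) = \sO_X$, and we set
  $\sJ(\fa^\lambda) := \sO_X$ for $\lambda < 0$.
\item For $\fa = \sI_Y$, the pair $(X,\Delta;\lambda Y)$ is \define{klt}
  (resp.\ \define{log canonical}) at a point if every component of $\Delta' +
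  \lambda F$ whose image contains the point has coefficient less than $1$ (resp.\
  at most $1$).  We omit $\Delta$ when it is zero, and $\lct(X;Y)$ is the largest
  $\lambda$ for which $(X;\lambda Y)$ is log canonical.
\item We use two facts from Theorem~9.4.17 in \cite{PAG2}.  \define{Local
    vanishing} states that the line bundles defining $\sJ(\fa^\lambda)$ and
  $\sJ(t)$ have no higher direct images under $\pi$.  \define{Nadel vanishing}
  states that $\sJ(t) \otimes \sO_X(M)$ has no higher cohomology if $t$ is
  rational and $L - D_t$ is big and nef.
\item \define{Ambro-Fujino vanishing} is the following case of Theorem~6.3 in
  \cite{Fuj}.  Let $B$ be a $\QQ$-divisor on $X'$ with simple normal crossing
  support and coefficients in $[0,1]$, and let $A$ be an ample $\QQ$-divisor on
  $X$.  If a Cartier divisor $N$ satisfies $N \sim_{\QQ} K_{X'} + B + \pi^* A$,
  then $H^i \bigl( X, \pi_* \sO_{X'}(N) \bigr) = 0$ for all $i > 0$.
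\end{itemize}

\section{The main vanishing theorem}

\noindent
This section proves Theorem~\ref{thm:general}, a vanishing theorem for arbitrary
ideals, and deduces Theorem~\ref{thm:main} from it.  Three lemmas come first.
Throughout, $\fa$ is the ideal generated by effective Cartier divisors $D_1,
\dotsc, D_r$, which need not be nef, and $e \geq 1$ and $m \geq 0$ are integers.

We start by attaching complexes of sheaves to subsets of $\Omega$.  Let $\sum_k
E_k$ be the simple normal crossing divisor on $X'$, and let $\ell_k(t)$ be the
coefficient of $E_k$ in $\Delta' + \pi^* D_t$.  This is an affine function of $t$
whose linear part has coefficients in $\NN$.  Fix a rational number $c > 0$.
Consider all of the hyperplanes on which a coordinate $t_j$, the function $|t| -
c$, or a nonconstant $\ell_k$ takes an integer value.  They partition $\RR^r$
into relatively open rational polytopes, called \define{cells}, and this
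partition is invariant under translation by $\ZZ^r$.  We orient the cells
compatibly with translation.  The $r$-dimensional cells receive the standard
orientation, and the $(r-1)$-dimensional cells in a hyperplane $|t| = \lambda$
are oriented as part of the boundary of $\{ |t| \leq \lambda \}$.

On a cell $\sigma \subset \Omega$, the divisor $\lfloor \Delta' + \pi^* D_t
\rfloor$ is constant, so $\sJ(t)$ has a constant value $\sJ(\sigma)$.  If $\tau
\subset \Omega$ is a face of $\sigma$, then the upper semicontinuity of the floor
function gives $\sJ(\tau) \subseteq \sJ(\sigma)$.  For a locally closed finite
union of cells $T \subset \Omega$, define a complex in nonpositive degrees by
\[
\sC^p(T) := \bigoplus_{\sigma \subseteq T, \; \dim \sigma = r + p} \sJ(\sigma) \, ,
\]
whose differential consists of the inclusions $\sJ(\tau) \subseteq \sJ(\sigma)$
multiplied by the incidence signs.  With $\CC$ in place of each $\sJ(\sigma)$,
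this is the cellular complex that computes the compactly supported cohomology
$H_c^{r+p}(T,\CC)$.  If $T'$ is a union of cells that is open in $T$, then there
is an exact sequence
\begin{equation}
  \label{eq:open}
  0 \longrightarrow \sC^\bullet(T') \longrightarrow \sC^\bullet(T)
  \longrightarrow \sC^\bullet(T \setminus T') \longrightarrow 0 \, .
\end{equation}
Moreover, the projection formula gives
\begin{equation}
  \label{eq:translate}
  \sC^\bullet(\beta + T) \cong \sC^\bullet(T) \otimes \sO_X(-D_\beta) \, ,
  \quad \text{for all $\beta \in \NN^r$.}
\end{equation}
The \define{summation map} $\sC^0(T) \to \sO_X$ is the sum of the inclusions
$\sJ(\sigma) \subseteq \sO_X$.  For $\lambda \in c + \ZZ$, set $T_\lambda := \{ t
\in \Omega : |t| \leq \lambda \}$.

The first lemma is a variant, with open cells, of the resolution in \cite{JM}.

\begin{lemma}
  \label{lem:simplex}
  For $\lambda \in c + \ZZ$, the complex $\sC^\bullet(T_\lambda)$ is exact in
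  negative degrees, and the summation map identifies its cohomology in degree
  zero with $\sO_X/\sJ(\fa^\lambda)$.  If $\lambda > 0$, then the summation map
  is surjective and $\sJ(\fa^\lambda) = \sum_{t \in \Omega, \, |t| = \lambda}
  \sJ(t)$.
\end{lemma}

\begin{proof}
  For $\lambda \leq 0$, the set $T_\lambda$ is empty and there is nothing to
  prove.  Assume that $\lambda > 0$, and split $T_\lambda$ into $T^{<} := \{ t
  \in \Omega : |t| < \lambda \}$ and $T^{=} := \{ t \in \Omega : |t| = \lambda
  \}$.  We claim that summing over the cells of top dimension gives exact
  sequences
  \begin{equation}
    \label{eq:two}
    \begin{gathered}
      \dotsb \longrightarrow \sC^{-1}(T^{<}) \longrightarrow \sC^{0}(T^{<})
      \longrightarrow \sJ(\fa^0) \longrightarrow 0 \, , \\
      \dotsb \longrightarrow \sC^{-2}(T^{=}) \longrightarrow \sC^{-1}(T^{=})
      \longrightarrow \sJ(\fa^\lambda) \longrightarrow 0 \, .
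    \end{gathered}
  \end{equation}
  Each is the direct image of a bounded complex on $X'$, formed in the same way
  from the line bundles that define the multiplier ideals.  By local vanishing,
  it suffices to show that these two complexes on $X'$ are exact.

  Fix a closed point $x \in X'$.  Let $E_1, \dotsc, E_n$ be the components
  passing through $x$, with local equations $z_1, \dotsc, z_n$.  Near $x$, every
  line bundle involved is generated by a Laurent monomial in the $z_k$.  Hence,
  the stalks of our complexes come from $\ZZ^n$-graded complexes of $\CC[z_1,
  \dotsc, z_n]$-modules by flat base change.  For $a \in \ZZ^n$, the monomial
  $z^a$ lies in $\sO_{X'}(-\lfloor \Delta' + \pi^* D_t \rfloor)$ if and only if
  $t$ lies in
  \[
  U_a := \{ t \in \RR^r : \ell_k(t) < a_k + 1 \text{ for } 1 \leq k \leq n \} \, ,
  \]
  which is a convex open union of cells.  Apart from the last term, the
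  degree-$a$ parts of the two complexes therefore compute the compactly supported
  cohomology of $T^{<} \cap U_a$ and $T^{=} \cap U_a$.  Each of these sets is
  convex and relatively open.  When it is nonempty, its only compactly supported
  cohomology lies in the top degree, and summation identifies this group with
  $\CC$.

  It remains to see that each set is nonempty exactly when $z^a$ lies in the last
  term.  Since the $\ell_k$ are nondecreasing in each variable, $T^{<} \cap U_a$
  is nonempty if and only if $0 \in U_a$, which means that $z^a$ lies in
  $\sO_{X'}(-\lfloor \Delta' \rfloor)$.  We have $\pi^* D_j \geq F$ for all $j$
  and, by Nakayama's lemma, equality holds near $x$ for some $j$.  The functions
  $\ell_1, \dotsc, \ell_n$ then all attain their minimum on the closure of
  $T^{=}$ at the vertex $\lambda \bv_j$.  Thus, $T^{=} \cap U_a$ is nonempty if
  and only if $\lambda \bv_j \in U_a$, which means that $z^a$ lies in
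  $\sO_{X'}(-\lfloor \Delta' + \lambda F \rfloor)$.  This proves that the
  sequences \eqref{eq:two} are exact, and the last assertion of the lemma
  follows.

  Finally, apply \eqref{eq:open} to $T^{<} \subset T_\lambda$.  Every
  $(r-1)$-dimensional cell in $T^{=}$ is a facet of exactly one cell in $T^{<}$,
  so the connecting map is the inclusion $\sJ(\fa^\lambda) \subseteq \sJ(\fa^0) =
  \sO_X$.  This gives the first assertion.
\end{proof}

The second lemma describes what is left of the simplex after its corners are
removed; the proof is the usual greedy argument for polymatroids.  Let $\Omega_m$
be the union of the open orthants $\beta + \Omega$, where $\beta \in \NN^r$ and
$|\beta| = m+1$.  Set $\Lambda_0 := \{0\}$ and, for $k \geq 1$, set
\[
\Lambda_k := \bigl\{ (m+1) \bv_{s_1} + \bv_{s_2} + \dotsb + \bv_{s_k} :
\text{$s_1, \dotsc, s_k$ are distinct} \bigr\} \, .
\]

\begin{lemma}
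  \label{lem:polytope}
  Every $t \in \Omega \setminus \Omega_m$ with $|t| \leq e+m$ lies in the convex
  hull of $\Lambda_0 \cup \dotsb \cup \Lambda_e$.
\end{lemma}

\begin{proof}
  The integers $\lceil t_j \rceil - 1$ are nonnegative and, since $t \notin
  \Omega_m$, their sum is at most $m$.  Hence, the sum of any $k$ coordinates of
  $t$ is at most $m + \min(k,e)$.  It is enough to show that, for every $w \in
  \RR^r$, some $v \in \Lambda_0 \cup \dotsb \cup \Lambda_e$ satisfies $w \cdot t
  \leq w \cdot v$.  If $w$ has no positive coordinate, take $v = 0$.  Otherwise,
  reindex so that the positive coordinates are $w_1 \geq \dotsb \geq w_p$.
  Summation by parts gives
  \begin{align*}
    w \cdot t &\leq w_p (t_1 + \dotsb + t_p) + \sum_{k=1}^{p-1} (w_k - w_{k+1})
    (t_1 + \dotsb + t_k) \\
    &\leq (m+1) w_1 + w_2 + \dotsb + w_{\min(p,e)} \, . \qedhere
  \end{align*}
\end{proof}

The third lemma is a standard consequence of Skoda's theorem (see Section~9.6 in
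\cite{PAG2}, and \cite{LLS} for singular varieties).

\begin{lemma}
  \label{lem:Skoda}
  If $\eta \in X$ is a point of codimension at most $e$, then
  $\sJ(\fa^{e+m})_\eta \subseteq \fa_\eta^{m+1}$.
\end{lemma}

\begin{proof}
  The local ring $\sO_{X,\eta}$ has dimension at most $e$ and an infinite residue
  field, so $\fa_\eta$ has a reduction generated by $e$ elements.  Over a
  neighbourhood of $\eta$, these elements generate $\sO_{X'}(-F)$, so they define
  an exact Koszul complex on $X'$.  Twist it by $\sO_{X'}(-\lfloor \Delta'
  \rfloor - jF)$ where $j \geq e$.  Local vanishing applies to every term, so the
  direct image is exact and $\sJ(\fa^j)_\eta \subseteq \fa_\eta \cdot
  \sJ(\fa^{j-1})_\eta$.  Now take $j = e+m, \dotsc, e$ in turn.
\end{proof}

We can now prove the general statement, in which neither the singularities nor
the codimension of $\fa$ are restricted.

\begin{theorem}
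  \label{thm:general}
  Let $c$ be a rational number with $0 < c \leq e+m$, and let $\Sigma$ be a
  closed subset containing the zero locus of $\sJ(\fa^{c-m-1})$.  If $L - D_v$ is
  big and nef for all $v \in \Lambda_0 \cup \dotsb \cup \Lambda_e$, then we have
  \[
  H^i \bigl( X, \bigl( \fa^{m+1} + \sJ(\fa^c) \bigr) \otimes \sO_X(M) \bigr) = 0
  \, , \quad \text{for all $i \geq \max(1, \dim \Sigma)$.}
  \]
\end{theorem}

\begin{proof}
  Set $\fb := \fa^{m+1} + \sJ(\fa^c)$ and $V := T_c \cap \Omega_m$.  We first
  show that $\sC^\bullet(V)$ is exact outside $\Sigma$.  Call a set of the form
  $T_c \cap (\beta + \Omega) = \beta + T_{c - |\beta|}$, where $\beta \in \NN^r$
  and $|\beta| \geq m+1$, a \emph{corner}.  By \eqref{eq:translate} and
  Lemma~\ref{lem:simplex}, the complex of a corner is exact outside the zero
  locus of $\sJ(\fa^{c-|\beta|})$, and this locus lies in $\Sigma$.  Corners are
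  open in $T_c$, and the intersection of two corners is a corner.  If $V_1$ is a
  union of $n$ corners and $V_2$ is a corner, then $V_1 \cap V_2$ is again a
  union of $n$ corners, and there is an exact sequence
  \[
  0 \longrightarrow \sC^\bullet(V_1 \cap V_2) \longrightarrow \sC^\bullet(V_1)
  \oplus \sC^\bullet(V_2) \longrightarrow \sC^\bullet(V_1 \cup V_2)
  \longrightarrow 0 \, .
  \]
  By induction on $n$, the complex of any finite union of corners, such as $V$,
  is exact outside $\Sigma$.

  Next, apply \eqref{eq:open} to $V \subseteq T_c$.  By Lemma~\ref{lem:simplex},
  the cohomology sheaves of $\sC^\bullet(T_c \setminus V)$ in negative degrees
  embed in those of $\sC^\bullet(V)$, so they are supported on $\Sigma$.  The
  cohomology sheaf in degree zero is the quotient of $\sO_X/\sJ(\fa^c)$ by the
  image of $\sC^0(V)$.  If $c > m+1$, then \eqref{eq:translate} and
  Lemma~\ref{lem:simplex} show that the image of $\sC^0(V)$ in $\sO_X$ is
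  $\sum_{|\beta| = m+1} \sO_X(-D_\beta) = \fa^{m+1}$.  If $c \leq m+1$, then $V$
  is empty and $\fa^{m+1} \subseteq \sJ(\fa^c)$.  In both cases, the summation
  map identifies the cohomology sheaf in degree zero with $\sO_X/\fb$.

  Now set $\sC^\bullet := \sC^\bullet(T_c \setminus V) \otimes \sO_X(M)$.  Every
  cell in $T_c \setminus V$ contains a rational point $t$, and $L - D_t$ is big
  and nef by Lemma~\ref{lem:polytope}.  By Nadel vanishing, the terms of
  $\sC^\bullet$ have no higher cohomology.  It follows that the hypercohomology
  group $\mathbb{H}^j(X,\sC^\bullet)$ is zero for $j > 0$, and is a quotient of
  $H^0(X,\sC^0)$ for $j = 0$.

  Fix $i \geq \max(1,\dim \Sigma)$.  The cohomology sheaves of the truncation
  $\tau_{<0} \sC^\bullet$ lie in negative degrees and are supported on $\Sigma$,
  so $\mathbb{H}^i(X, \tau_{<0} \sC^\bullet) = 0$.  Hence, the map
  \[
  \mathbb{H}^{i-1}(X, \sC^\bullet) \longrightarrow
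  H^{i-1} \bigl( X, (\sO_X/\fb) \otimes \sO_X(M) \bigr)
  \]
  is surjective.  For $i > 1$, we deduce that the target is zero.  For $i = 1$,
  we deduce that $H^0(X,\sC^0)$ surjects onto the target, and this surjection
  factors through $H^0 \bigl( X,\sO_X(M) \bigr)$ by way of the summation map.  In
  either case, $H^i \bigl( X, \fb \otimes \sO_X(M) \bigr)$ injects into $H^i
  \bigl( X,\sO_X(M) \bigr)$.  The latter group vanishes because $L = L - D_0$ is
  big and nef.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Set $\fa := \sI_Y$.  We may assume that $Y$ is nonempty, so $r \geq e$.  The
  divisors \eqref{eq:divisors} are the $L - D_v$ with $v \in \Lambda_e$.  Since
  the $D_j$ are nef, the positivity hypothesis in Theorem~\ref{thm:general} holds
  in both cases.  The associated points of $\sO_X/\fa^{m+1}$ are the generic
  points of $Y$, so Lemma~\ref{lem:Skoda} gives $\sJ(\fa^{e+m}) \subseteq
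  \fa^{m+1}$.  In case~(a), the zero locus of $\sJ(\fa^{e-1})$ lies in $\Sigma$,
  and the assertion is Theorem~\ref{thm:general} with $c = e+m$.

  We turn to case~(b).  Consider the ideal $\fc := \sum_{v \in \Lambda_e}
  \sO_X(-D_v) \subseteq \fa^{e+m}$, and choose $\pi$ so that we also have $\fc
  \cdot \sO_{X'} = \sO_{X'}(-G)$.  Write $1 - a_k$, $f_k$, and $g_k$ for the
  coefficients of $E_k$ in $\Delta'$, $F$, and $G$.  Thus, we have $a_k > 0$ and
  $g_k \geq (e+m) f_k$.  Let $\ord_k$ denote the order of vanishing along $E_k$.
  For a function on an open subset of $X$, conditions on $\ord_k$ are imposed
  only when $\pi(E_k)$ meets that subset.  Choose a rational number $0 <
  \varepsilon < 1$ so small that the following hold:
  \begin{itemize}
  \item a regular function $h$ lies in $\sJ(\fc^{1-\varepsilon})$ if and only if
    $\ord_k(h) + a_k \geq g_k$ for all $k$;
  \item the zero locus of $\sJ(\fa^{e-1-\varepsilon})$ lies in $\Sigma$.
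  \end{itemize}
  The second condition can be met because $(X,\Delta;(e-1)Y)$ is log canonical
  outside $\Sigma$.  With $\fb := \fa^{m+1} + \sJ(\fc^{1-\varepsilon})$ and $\fq
  := \fa^{m+1} \cap \sJ(\fc^{1-\varepsilon})$, there is an exact sequence
  \[
  0 \longrightarrow \fq \longrightarrow \fa^{m+1} \oplus
  \sJ(\fc^{1-\varepsilon}) \longrightarrow \fb \longrightarrow 0 \, ,
  \]
  so it suffices to prove the required vanishing for $\fb$ and for $\fq$.

  To treat $\fb$, set $c := e+m-\varepsilon$.  By Theorem~\ref{thm:general}, we
  need only show that $\fb = \fa^{m+1} + \sJ(\fa^c)$.  Since $g_k \geq (e+m)f_k$
  and $a_k > 0$, we have $\sJ(\fc^{1-\varepsilon}) \subseteq \sJ(\fa^c)$.  For
  the other inclusion, Lemma~\ref{lem:simplex} reduces us to checking that
  $\sJ(t) \subseteq \fb$ for all $t \in \Omega$ with $|t| = c$.  If $t \in \beta
  + \Omega$ with $\beta \in \NN^r$ and $|\beta| = m+1$, then $\sJ(t) \subseteq
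  \sO_X(-D_\beta) \subseteq \fa^{m+1}$.  Otherwise, Lemma~\ref{lem:polytope}
  writes $t$ as a convex combination of vectors in $\Lambda_0 \cup \dotsb \cup
  \Lambda_e$.  Those in $\Lambda_e$ have coordinate sum $e+m$, and the others
  have coordinate sum at most $e+m-1$.  Hence, the vectors in $\Lambda_e$ carry
  total weight at least $1-\varepsilon$.  It follows that $\pi^* D_t \geq
  (1-\varepsilon) G$ and $\sJ(t) \subseteq \sJ(\fc^{1-\varepsilon})$.

  To treat $\fq$, call an index $k$ \emph{good} if $a_k > (e-1) f_k$.  We claim
  that a regular function $h$ lies in $\fa^{m+1}$ if and only if
  \begin{equation}
    \label{eq:good}
    \ord_k(h) + a_k > (e+m) f_k \, , \quad \text{for all good $k$.}
  \end{equation}
  If $h \in \fa^{m+1}$, then $\ord_k(h) \geq (m+1) f_k$ and \eqref{eq:good}
  follows.  Conversely, let $\eta$ be a generic point of $Y$.  By hypothesis,
  every $k$ with $\eta \in \pi(E_k)$ is good, so \eqref{eq:good} implies that $h
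  \in \sJ(\fa^{e+m})_\eta \subseteq \fa^{m+1}_\eta$.  As there are no embedded
  points, this proves the claim.

  Consequently, $\fq$ consists of the regular functions $h$ such that $\ord_k(h)
  + a_k \geq g_k$ for all $k$, with strict inequality whenever $k$ is good and
  $g_k = (e+m) f_k$.  Let $S$ be the sum of those $E_k$ for which $a_k$ is an
  integer and strict inequality is not required.  Strict inequality is required
  when $g_k = 0$, and $a_k \leq 1$ when $E_k$ is not exceptional.  Thus, these
  inequalities force $\ord_k(h) \geq 0$ for every nonexceptional $E_k$, and we
  obtain
  \[
  \fq \otimes \sO_X(M) = \pi_* \sO_{X'}(N) \, , \quad \text{where} \quad
  N := \pi^* M - \lfloor \Delta' \rfloor - G + S \, .
  \]
  Choose an ample $\QQ$-divisor $A$ such that $L - A - D_v$ is ample for all $v
  \in \Lambda_e$.  For each such $v$, the identity
  \[
  \pi^*(L - A) - G = \pi^*(L - A - D_v) + (\pi^* D_v - G)
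  \]
  writes the left side as the sum of a semiample divisor and an effective one.
  The effective divisors $\pi^* D_v - G$ have no common point, so $\pi^*(L-A) -
  G$ is semiample.  The fractional part $\{\Delta'\}$ has no component in common
  with $S$.  By Bertini's theorem, there is an effective $\Theta \sim_\QQ
  \pi^*(L-A) - G$ such that $B := \{\Delta'\} + S + \Theta$ has simple normal
  crossing support and coefficients in $[0,1]$.  Since $N \sim_\QQ K_{X'} + B +
  \pi^* A$, Ambro-Fujino vanishing gives $H^i \bigl( X, \fq \otimes \sO_X(M)
  \bigr) = 0$ for all $i > 0$.
\end{proof}

\begin{example}
  \label{exa:hypersurface}
  Let $X$ be nonsingular, let $\Delta = 0$, and let $e \geq 2$.  Suppose that $Y$
  has hypersurface singularities, meaning that it is locally an effective Cartier
  divisor on a nonsingular subvariety $W$ of codimension $e-1$.  The pair
  $(X;(e-1)W)$ is log canonical, and its only divisor with log discrepancy zero
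  is obtained by blowing up $W$.  The ideal $\sI_Y$ contains $\sI_W$ and has
  order zero along this divisor, so $(X;(e-1)Y)$ is klt.  Since $Y$ is a local
  complete intersection, Theorem~1.1 in \cite{LS} holds for $Y$ without any
  change, even if $Y$ is nonreduced.
\end{example}

\section{Optimality}

\noindent
This section proves Theorem~\ref{thm:sharp} and then tests the remaining
hypotheses in Theorem~\ref{thm:main}.  For positive integers $n$ and $b$, let
$X_{n,b}$ be the projective bundle of one-dimensional quotients of $\sO_{\PP^n}
\oplus \sO_{\PP^n}(1)^{\oplus b}$.  Write $H$ for the pull-back of a hyperplane
and $\xi$ for the tautological divisor.  The divisor $\xi$ is free and big, $\xi
+ H$ is ample, and the canonical divisor is $-(b+1)\xi + (b-n-1)H$.  The Cox ring
has variables $x_0, \dotsc, x_n$ of degree $H$, variables $y_1, \dotsc, y_b$ of
degree $\xi - H$, and a variable $z$ of degree $\xi$.  The subvariety $Z := \{
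y_1 = \dotsb = y_b = 0 \} \cong \PP^n$ has codimension $b$.  The blow-up along
$Z$ is a $\PP^1$-bundle over $\PP^n \times \PP^{b-1}$, and its exceptional
divisor $E$ is a section.  For a vector bundle $Q$ on $\PP^n$, we have
\begin{equation}
  \label{eq:bundle}
  H^i \bigl( X_{n,b}, Q \otimes \sO(a\xi) \bigr) =
  \begin{cases}
    H^i \bigl( \PP^n, Q \otimes \Sym^a(\sO \oplus \sO(1)^{\oplus b}) \bigr)
    & \text{if $a \geq 0$,} \\
    0 & \text{if $-b \leq a < 0$.}
  \end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  Set $b := d(e-1) - \delta$ and $q := d + e$, and observe that $b > e$.  Take $X
  := X_{e,b}$, $D := d\xi$, and $A := \xi + \delta H$.  Consider the $(d+1)
  \times q$ matrix
  \[
  \begin{bmatrix} \varphi(x) \\ \Phi(y) \end{bmatrix} ,
  \]
  where $\varphi$ is a row of general forms of degree $d$ in $x_0, \dotsc, x_e$
  and $\Phi$ is a $d \times q$ matrix of general linear forms in $y_1, \dotsc,
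  y_b$.  Its maximal minors have degree $dH + d(\xi - H) = D$.  Let $Y$ be the
  subscheme that they define.

  We first compute the threshold.  The same minors define a subscheme $W \subset
  \PP^e \times \PP^{b-1}$.  There the matrix is a general section of a globally
  generated vector bundle, so the universal section locally defines a smooth
  morphism to the space of $(d+1) \times q$ matrices.  In that space, the maximal
  minors define a variety of codimension $e$ whose log canonical threshold is $e$
  (e.g., see Example~5.6 in \cite{dFE}).  By generic smoothness, $W$ is reduced
  of codimension $e$ and $(\PP^e \times \PP^{b-1}; eW)$ is log canonical.  Since
  $Y \setminus Z$ is the preimage of $W$ and $Z$ has codimension $b > e$, the
  determinantal scheme $Y$ has the expected codimension $e$.  It is therefore
  Cohen-Macaulay and, being generically reduced, it is reduced.  On the blow-up
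  along $Z$, the ideal $\sI_Y$ becomes the product of $\sO(-dE)$ and the
  pull-back of $\sI_W$, and the relative canonical divisor is $(b-1)E$.  As $E$
  is a section of the $\PP^1$-bundle, the pair $(X;\lambda Y)$ with $\lambda \leq
  e$ is log canonical if and only if $\lambda d \leq b$.  Thus, we have
  $\lct(X;Y) = b/d = e - 1 - \delta/d$.

  We next compute the cohomology.  The Eagon-Northcott complex (see Appendix~B.2
  in \cite{PAG1}) is a resolution $0 \to \sF_{e-1} \to \dotsb \to \sF_0 \to \sI_Y
  \to 0$, where
  \[
  \sF_k := \textstyle\bigwedge^{d+1+k} \CC^q \otimes
  \Sym^k \bigl( \sO_X(-dH) \oplus \sO_X(H - \xi)^{\oplus d} \bigr)
  \otimes \sO_X(-d\xi) \, .
  \]
  Set $M := K_X + eD + A = (d+\delta)\xi + \bigl( d(e-1) - e - 1 \bigr) H$.  The
  summands of $\sF_k \otimes \sO_X(M)$ correspond to the divisors
  \[
  (\delta - j) \xi + \bigl( d(e-1-p) + j - e - 1 \bigr) H \, , \quad
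  \text{where $p, j \in \NN$ and $p + j = k \leq e-1$.}
  \]
  The coefficient of $\xi$ is at least $-b$, and the coefficient of $H$ is at
  least $-e$ unless $(p,j) = (e-1,0)$.  By \eqref{eq:bundle}, the only summand
  with higher cohomology is $\sO_X \bigl( \delta\xi - (e+1)H \bigr)$.  It occurs
  once, in the last term, so
  \[
  H^1 \bigl( X, \sI_Y \otimes \sO_X(M) \bigr) \cong
  H^e \bigl( X, \sF_{e-1} \otimes \sO_X(M) \bigr) \cong
  H^e \bigl( \PP^e, \sO(-e-1) \bigr) \cong \CC \, .
  \]

  Finally, assume that $e \geq 4$; we show that the singularities are rational by
  the method of Kempf \cite{Kem}.  We have $d(e-3) \geq 4(e-3) \geq e$, which
  gives $b \geq d + q - 1$.  The matrix $\Phi$ amounts to a general linear map
  $\CC^d \otimes \CC^q \to \CC^b$.  Since the Segre variety $\PP^{d-1} \times
  \PP^{q-1}$ has dimension less than $b$, the kernel of this map contains no
  tensor of rank one.  In other words, every nontrivial linear combination of the
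  rows of $\Phi$ has linearly independent entries.  The same is then true for the
  matrix $\Psi$ obtained by adding to $\Phi$ a first row of $q$ new variables.

  Let $V \subset \AA^{q+b}$ be defined by the maximal minors of $\Psi$, and let
  $\widetilde{V} \subset \PP^d \times \AA^{q+b}$ be defined by the $q$ equations
  $\mu \Psi = 0$, where $\mu \in \PP^d$.  By the previous paragraph,
  $\widetilde{V}$ is a vector bundle over $\PP^d$ and has codimension $q$.  The
  projection $\rho$ to $\AA^{q+b}$ maps $\widetilde{V}$ onto $V$.  Hence, $V$ has
  the expected codimension $q - d = e$ and $\dim V = \dim \widetilde{V}$.
  Pushing forward the Koszul resolution of $\sO_{\widetilde{V}}$ produces the
  Eagon-Northcott complex of $\Psi$ (see Appendix~B.2 in \cite{PAG1}), which
  resolves $\sO_V$.  Thus, we have $\mathbf{R}\rho_* \sO_{\widetilde{V}} \cong
  \sO_V$.  It follows that $V$ is a normal variety, that $\widetilde{V} \to V$ is
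  birational, and that $V$ has rational singularities.

  The preimage of $Y$ in the torus bundle $(\AA^{e+1} \setminus 0) \times
  (\AA^{b+1} \setminus 0)$ over $X$ is the preimage of $V$ under $(x,y,z) \mapsto
  (\varphi(x),y)$.  When the coefficients of $\varphi$ are included among the
  variables, this map is smooth, so the total space of the family of preimages
  has rational singularities.  Applying generic smoothness and generic base
  change to a resolution of the total space, we see that $Y$ has rational
  singularities for general $\varphi$.  Each fibre of $Y \to \PP^e$ is a cone
  with its vertex on $Z$, so $Y$ is connected.  Being normal, it is irreducible.
\end{proof}

The first example shows, in every codimension $e \geq 2$, that the vanishing of
$H^1$ can fail for a normal local complete intersection whose singular locus is a
surface.

\begin{example}
  \label{exa:lci}
  Fix $d \geq 5$, and set $b := d-1$ and $X := X_{2,b}$.  Let $Q$ be the cokernel
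  of the map $\sO_{\PP^2}(-d) \to \sO_{\PP^2}^{\oplus 3}$ given by
  $(x_0^d,x_1^d,x_2^d)$.  This is a globally generated bundle of rank two with
  $Q^* \cong Q(-d)$.  A general section of $Q \boxtimes \sO(d)$ on $\PP^2 \times
  \PP^{b-1}$ determines a section of $Q \otimes \sO_X(d\xi - dH)$ on $X$.  Its
  zero scheme $Y$ contains $Z$, and is nonsingular of codimension two away from
  $Z$.  Since $b \geq 4$, the scheme $Y$ is a normal local complete intersection.
  The Koszul resolution
  \[
  0 \longrightarrow \sO_X(dH - 2d\xi) \longrightarrow Q \otimes \sO_X(-d\xi)
  \longrightarrow \sI_Y \longrightarrow 0
  \]
  shows that $Y$ is defined scheme-theoretically by three members of $|d\xi|$.
  For $a \geq 2d+1$, twist this resolution by $M_a := K_X + a\xi + H = (a-d)\xi +
  (d-3)H$.  By \eqref{eq:bundle}, the left term has no higher cohomology, whereas
  $H^1$ of the middle term contains $H^1 \bigl( \PP^2, Q(d-3) \bigr) \cong H^2
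  \bigl( \PP^2, \sO(-3) \bigr) \cong \CC$.  Thus, $H^1 \bigl( X, \sI_Y \otimes
  \sO_X(M_a) \bigr)$ is nonzero.  Kodaira vanishing then implies that some
  section of $\sO_Y(M_a)$ does not extend to $X$.

  Now consider $Y \times \{p\} \subset X \times \PP^{e-2}$, and let $H'$ be the
  hyperplane class of the second factor.  This subscheme has codimension $e$, is
  nonsingular outside a surface, and is defined by members of $|D|$ where $D :=
  d\xi + H'$.  For the ample divisor $A := \xi + H + H'$, the divisor $K_{X
    \times \PP^{e-2}} + eD + A$ restricts to $M_{ed+1}$ on $X \times \{p\}$.
  Hence, its sections on $Y \times \{p\}$ do not all extend, and the
  corresponding twist of the ideal sheaf has nonzero $H^1$.
\end{example}

The second example explains the condition on embedded points.

\begin{example}
  \label{exa:embedded}
  Let $Y \subset \PP^9$ be the cone over the Segre variety $\PP^2 \times \PP^2
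  \subset \PP^8$.  It has codimension $e = 4$ and is defined by the $2 \times 2$
  minors of a generic $3 \times 3$ matrix.  Blowing up the vertex shows that
  $\lct(\PP^9;Y) = \min(4,9/2) = 4$.  For $m = 1$ and $\sO(M) = \sO(1)$, the
  divisors \eqref{eq:divisors} have degree $11 - 10 = 1$, so they are ample.  The
  determinant is singular along $Y$, so it lies in $\sI_Y^2$ away from the
  vertex.  For degree reasons, it does not lie in $\sI_Y^2$ at the vertex.  Let
  $\fb \subseteq \sI_Y$ be the ideal sheaf generated by $\sI_Y^2$ and the
  determinant.  Then $\fb/\sI_Y^2$ is a nonzero sheaf of finite length and $H^0
  \bigl( \PP^9, \fb(1) \bigr) = 0$, so $H^1 \bigl( \PP^9, \sI_Y^2(1) \bigr) \neq
  0$.
\end{example}

\section{Multigraded Castelnuovo-Mumford regularity}

\noindent
We finish by proving Corollary~\ref{cor:reg} and specializing it to projective
space.  The deduction follows Section~4 of \cite{LS}.

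\begin{proof}[Proof of Corollary~\ref{cor:reg}]
  Fix $u \in \NN^\ell$ with $i := u_1 + \dotsb + u_\ell > 0$.  Suppose that $i
  \leq \dim(Y) + 1$.  Since the $P_j$ are nef, Theorem~\ref{thm:main} applies to
  $M - P_u$ and gives $H^i \bigl( X, \sI_Y^{m+1} \otimes \sO_X(M - P_u) \bigr) =
  0$.  If $i > \dim(Y) + 1$, then a sheaf supported on $Y$ has no cohomology in
  degree $i-1$.  The group in question therefore injects into $H^i \bigl( X,
  \sO_X(M - P_u) \bigr)$, which is zero because $\sO_X$ is $M$-regular.
\end{proof}

\begin{example}
  Let $Y \subset \PP^n$ have pure codimension $e$ and be defined
  scheme-theoretically by forms of degrees $d_1 \geq \dotsb \geq d_r$.  Assume
  that $\sO_{\PP^n}/\sI_Y^{m+1}$ has no embedded points.  Suppose that
  $(\PP^n;(e-1)Y)$ is klt outside a curve, or that $Y$ is reduced and this pair
  is log canonical outside a curve.  Then Corollary~\ref{cor:reg} gives
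  \[
  \reg \bigl( \sI_Y^{m+1} \bigr) \leq (m+1) d_1 + d_2 + \dotsb + d_e - e + 1 \, .
  \]
  For $m = 0$, Theorem~0.1 in \cite{CU} gives this inequality when $Y$ is a local
  complete intersection outside a finite set and has rational singularities
  outside a curve.  Corollary~1.2 in \cite{Niu2} gives it when $Y$ is reduced and
  $(\PP^n;eY)$ is log canonical outside a finite set, and Section~4 of
  \cite{Niu2} unifies the two statements.  Those results also show that, under
  their hypotheses, equality forces $Y$ to be a complete intersection; we do not
  address the case of equality.
\end{example}

The examples in Theorem~\ref{thm:sharp} depend on the negative normal bundle of
$Z$.  They therefore leave the following question open.

\begin{question}
  When $X$ is a product of projective spaces and $m = 0$, can the condition on
  the pair $(X;(e-1)Y)$ in Theorem~\ref{thm:main} be replaced by the assumption
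  that $Y$ has rational singularities?
\end{question}

\end{document}
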